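\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\dlog}{d\log}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\smallskip\noindent\ignorespaces}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1}\ \slshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\sl Proof.}\ }{\ $\square$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf On the Height Strata in the Moduli of K3 Surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sl Abstract.} We give a short proof of the theorem of van der Geer and
Katsura on the codimension and the cycle classes of the height strata in
the moduli of polarized K3 surfaces, the supersingular stratum included.
We write multiplication by $p$ on the formal Brauer group as an identity
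of \v Cech cochains and take its logarithmic derivative. Besides the
deformation theory of K3 surfaces, the argument needs only the Cartier
operator.
\end{quote}

\sect{0. Introduction}
Deuring's count of supersingular elliptic curves in characteristic $p$
can be derived from two facts. The Hasse invariant is a modular form of
weight $p-1$, and its zeros are simple. The first fact is formal. The
second requires one to differentiate the Hasse invariant.

For a K3 surface the formal group of the elliptic curve is replaced by the
formal Brauer group, and there is a sequence of Hasse invariants: the
coefficients $a_i$ of $t^{p^i}$ in the series $[p](t)$. The locus
$M^{(h)}$ where the height is at least $h$ is given by
$a_1=\dots=a_{h-1}=0$. For polarizations of degree prime to $p$ and
$h\le 11$, van der Geer and Katsura [G-K, Theorem (15.1)] showed that
$M^{(h)}$ has codimension $h-1$ and that its class is
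$(p-1)\cdots(p^{h-1}-1)v^{h-1}$, with $v$ the Hodge class. Again the
weights $p^i-1$ come for free. The work lies in showing that each equation
lowers the dimension, and in particular that the supersingular locus has
dimension at most $9$.

In [G-K] this is done with Dieudonn\'e modules, an extension of de Rham
cohomology, a calculation with the Gauss--Manin connection and the
cohomology of Illusie's sheaves $B_i$ and $Z_i$; supersingular points are
studied through the N\'eron--Severi group. Ogus [O] gave a second proof,
based on K3 crystals. Ekedahl and van der Geer [E-G] gave a third, which
compares strata on a flag bundle with Schubert varieties; see [W-Z] for
a general form of this method. These papers also determine singularities
and treat the strata given by the Artin invariant, which we do not do.

Our proof starts from the identity
$\alpha([p](t))=\alpha(t)^p\cdot\delta\beta(t)$, where $\alpha(t)$ is a
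cocycle giving a coordinate on the formal Brauer group. We apply $\dlog$
on the total space of the family, not along the fibres. The $p$-th power
drops out, and what remains is a formula for the differentials $da_i$ in
terms of a sequence of closed $1$-forms which is shifted by the Cartier
operator. At a point of finite height this forces the $da_i$ to be
independent. If the supersingular locus had dimension $10$ or more, the
same forms would give a global $2$-form on the family over some curve in
it, and this $2$-form would kill the Kodaira--Spencer class. We use no de
Rham or crystalline cohomology, no Dieudonn\'e theory and no information
about the Picard number. Even the bound $h\le10$ comes out of the
argument. Witt vectors occur only in Section 3, where we check that our
scheme structure is that of [G-K]; this also reproves their
characterization of the height.

Several ingredients are not new. The equations $a_i=0$ go back to Artin
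[A], see also [Sz], and the passage to Witt vectors in Section 3 is the
one underlying [A-M]. Our closed forms have the shape introduced by Serre
[S], and such forms give the conormal spaces in [G-K, Section 14]. The use
of the Cartier operator in (4.2) and (5.1) is adapted from
[G-K, Section 9]. Lemma (4.1) is related to Bragg's formula [B, Section 3]
for the obstruction to deforming a class in $H^2(X,\mu_p)$, and to the
link between Artin--Mazur groups and the Gauss--Manin connection in [St].
The $2$-form of Section 6 takes over the role played by horizontal classes
in [G-K] and [O].

\sect{1. Deformations and the Cartier Operator}
We list the standard facts that will be used. Let $k$ be an algebraically
closed field of characteristic $p>0$, and let $M=M_{2d}$ be the moduli
stack over $k$ of K3 surfaces with a polarization of degree $2d$ prime to
$p$. For a) and b) see [D] and [R], and for c) see [Il, 0.2].

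\smallskip
a) For a K3 surface $X$ the groups $H^1(O_X)$, $H^0(\Omega^1_X)$ and
$H^2(\Omega^1_X)$ vanish. The space $H^1(\Omega^1_X)$ has dimension $20$,
and the cup product with values in $H^2(\Omega^2_X)=k$ is a non-degenerate
symmetric form on it. The Chern class $\lambda$ of the polarization is
represented by $\dlog$ of the transition functions and has square
$2d\ne0$. So $\lambda^\perp$ is non-degenerate of dimension $19$, and
$k\lambda\cap\lambda^\perp=0$.

\smallskip
b) The stack $M$ is a smooth Deligne--Mumford stack of finite type and of
pure dimension $19$. The Kodaira--Spencer map identifies its tangent space
at $X$ with the annihilator of $\lambda$ under the perfect pairing
$H^1(T_X)\times H^1(\Omega^1_X)\to H^2(O_X)$.

\smallskip
c) On a smooth variety the Cartier operator $C$ maps closed $i$-forms to
$i$-forms. It is additive, respects wedge products and satisfies
$C(f^p\eta)=fC\eta$ and $C(f^{p-1}df)=df$. In particular it fixes
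$\dlog f$. On an affine open set it is surjective, and its kernel consists
of the exact forms.

\smallskip
We use b) in the following form. Let $\X\to S$ be a family of K3 surfaces
over a smooth base, let $s$ be a closed point with maximal ideal
$\mathfrak m$, and let $X$ be its fibre. The Kodaira--Spencer map at $s$
is the extension class of
\[
0\to O_X\otimes \mathfrak m/\mathfrak m^2\to\Omega^1_{\X/k}\otimes O_X
\to\Omega^1_X\to0. \tag{1}
\]
So if $S$ is \'etale over $M$, the connecting map
$\partial\colon H^1(\Omega^1_X)\to
H^2(O_X)\otimes\mathfrak m/\mathfrak m^2$ has kernel $k\lambda$. If $S$
is a curve and $S\to M$ is unramified, then (1) does not split.

\sect{2. The Formal Brauer Group of a Family}
Let $\pi\colon\X\to S={\rm Spec}\,A$ be a projective family of K3
surfaces, with $A$ of finite type over $k$, and write $O=O_\X$. All
cochains are \v Cech cochains for a fixed finite affine open cover of
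$\X$, or for its pull-back under an affine base change, and $\delta$ is
the coboundary. After shrinking $S$ we can choose a $2$-cocycle $\zeta$
whose class is a basis of the invertible $A$-module $H^2(O)$. By
cohomology and base change we have for every $A$-module $J$
\[
H^1(O\otimes J)=H^3(O\otimes J)=0,\qquad H^2(O\otimes J)=\zeta\otimes J.
\tag{2}
\]
If moreover $S$ is \'etale over $M$ and $\X$ is the universal family, we
call $S$ a {\sl chart}.

The formal Brauer group [A-M] is the functor $\Phi(N)=H^2(1+O\otimes N)$
on nilpotent commutative $A$-algebras $N$. As $H^3(O)=0$, we can extend
$1+\zeta t$, one order at a time, to a multiplicative $2$-cocycle
\[
\alpha(t)=1+\zeta t+\cdots\qquad\text{with values in }1+tO[[t]].
\]
The map $N\to\Phi(N)$, $x\mapsto\alpha(x)$, is bijective. This follows by
induction on the order of nilpotence: for an ideal $J$ with $JN=0$ the
sequence $0\to\zeta\otimes J\to\Phi(N)\to\Phi(N/J)\to0$ is exact by (2),
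and $\alpha(x+j)=\alpha(x)(1+\zeta j)$ for $j\in J$. So $t$ is a
coordinate on $\Phi$. Let $[p](t)\in A[[t]]$ be multiplication by $p$ in
this coordinate, and let $a_i$ be the coefficient of $t^{p^i}$ in it.

\begin{stm}{(2.1) Lemma.}
There are $1$-cochains $b_n$ $(n\ge p)$ with values in $O$ such that
\[
\alpha([p](t))=\alpha(t)^p\cdot\delta\beta(t),\qquad\text{where}\quad
\beta(t)=\prod_{n\ge p}(1-b_nt^n)^{-1}. \tag{3}
\]
The series $[p](t)$ is divisible by $t^p$, and
$\delta b_p=a_1\zeta-\zeta^p$.
\end{stm}
\begin{pf}
We solve $\alpha(P)=\alpha^p\,\delta\beta$ for $P$ and $\beta$
successively. Modulo $t^p$ take $P=0$ and $\beta=1$. Given a solution
modulo $t^n$, we have $\alpha(P)/(\alpha^p\,\delta\beta)\equiv1+zt^n$
modulo $t^{n+1}$ with $z$ an additive cocycle. Write
$z=\delta b_n-c\zeta$ with $c\in A$, add $ct^n$ to $P$, and divide $\beta$
by $1-b_nt^n$. This gives a solution modulo $t^{n+1}$. In the limit
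$\alpha(P)$ is cohomologous to $\alpha^p$, so $P=[p](t)$. The last formula
is the coefficient of $t^p$ in (3).
\end{pf}

If $ct^n$ is the lowest non-zero term of an endomorphism of a formal group
law over a $k$-algebra, then $c\,((x+y)^n-x^n-y^n)=0$, so $n$ is a power
of $p$. Hence
\[
[p](t)\equiv a_ht^{p^h}\quad\bmod\ (a_1,\dots,a_{h-1},\,t^{p^h+1}).
\]
The height of a fibre is therefore the least $h$ with $a_h(s)\neq0$. If
there is none, then $[p](t)$ vanishes at $s$, the height is $\infty$, and
the fibre is supersingular.

The ideal $(a_1,\dots,a_{h-1})$ is generated by the coefficients of
$[p](t)$ in degrees $<p^h$, so it does not depend on the coordinate. On
the charts these ideals thus define a closed substack $M^{(h)}$ of $M$,
the locus of height $\ge h$. A substitution $t=ut'+\cdots$ multiplies the
class of $\zeta$ by $u$ and, on $M^{(h)}$, multiplies $a_h$ by
$u^{p^h-1}$. So $a_h\zeta^{\otimes(1-p^h)}$ is independent of all choices.
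By Serre duality the dual of $R^2\pi_*O$ is the Hodge bundle
$\mathcal V=\pi_*\Omega^2_{\X/M}$, and we have shown:

\begin{stm}{(2.2) Lemma.}
The stack $M^{(h+1)}$ is the zero scheme in $M^{(h)}$ of a section of
$\mathcal V^{\otimes(p^h-1)}$, given on a chart by $a_h$.
\end{stm}

\sect{3. Comparison with Witt Vector Cohomology}
In [G-K] the strata are defined by means of the sheaves $W_h=W_h(O)$ of
Witt vectors, with their operators $F$ and $V$. By (2) and induction
$H^1(W_h)=H^3(W_h)=0$, so we have exact sequences
\begin{gather*}
0\to H^2(O)\xrightarrow{V^{h-1}}H^2(W_h)\to H^2(W_{h-1})\to0,\\
0\to H^2(W_{h-1})\xrightarrow{\ V\ }H^2(W_h)\to H^2(O)\to0.
\end{gather*}
If $F$ vanishes on $H^2(W_h)$, it vanishes on the quotient
$H^2(W_{h-1})$. If it vanishes on $H^2(W_{h-1})$, then on $H^2(W_h)$ it
factors as
\[
H^2(W_h)\to H^2(O)\xrightarrow{\ \phi_h\ }H^2(O)
\xrightarrow{V^{h-1}}H^2(W_h).
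\]
The map $\phi_h$ is $p^h$-linear, as one sees by multiplying by
Teichm\"uller representatives. Its zero scheme in the $h$-th stratum is
the $(h+1)$-st stratum of [G-K].

\begin{stm}{(3.1) Proposition.}
If $F$ vanishes on $H^2(W_{h-1})$, then $a_1=\dots=a_{h-1}=0$ and
$\phi_h(\zeta)=a_h\zeta$.
\end{stm}
\begin{pf}
Let $E(x)=\exp(\sum_j x^{p^j}/p^j)\in\mathbb Z_{(p)}[[x]]$ be the
Artin--Hasse series. For a Witt vector $w=(w_0,w_1,\dots)$ put
$E(w,t)=\prod_iE(w_it^{p^i})$. This is the usual homomorphism
$W(O)\to1+tO[[t]]$, and $E(Vw,t)=E(w,t^p)$. Since $H^3(O)=0$, there is a
$2$-cocycle $w$ in $W(O)$ with $w_0=\zeta$. By Section 2 the assertion
does not depend on the extension $\alpha$ of $1+\zeta t$, so we may take
$\alpha(t)=E(w,t)$.

Let $\phi_h(\zeta)=c\zeta$. Then
$Fw=\delta\gamma+V^{h-1}(c\zeta,*,*,\dots)$ for some $1$-cochain $\gamma$
in $W(O)$. Using $p=VF$ we get
\[
\alpha(t)^p=E(Fw,t^p)\equiv\delta E(\gamma,t^p)\cdot\alpha(ct^{p^h})
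\quad\bmod t^{p^h+1}.
\]
This says that $[p](t)\equiv ct^{p^h}$ modulo $t^{p^h+1}$.
\end{pf}

Induction on $h$ gives the following corollary. The ring $A$ need not be
reduced here, and the case $A=k$ is [G-K, Theorem (5.1)].

\begin{stm}{(3.2) Corollary.}
The operator $F$ vanishes on $H^2(W_h)$ if and only if $a_1=\dots=a_h=0$
in $A$. The scheme structure on $M^{(h)}$ agrees with that of {\rm[G-K]}.
\end{stm}

\sect{4. The Logarithmic Derivative}
From now on $S$ is a chart. We let $d$ be the exterior derivative of the
total space $\X$ over $k$, applied to power series in $t$ coefficient by
coefficient. For $i\ge0$ let $\eta_i$ be the coefficient of $t^{p^i}$ in
$\dlog\beta(t)$. Since
$\dlog(1-bt^n)^{-1}=\sum_{r\ge1}b^{r-1}db\;t^{nr}$, we have
\[
\eta_i=\sum_{j=1}^i (b_{p^j})^{p^{i-j}-1}\,db_{p^j}.
\]
So the $\eta_i$ are $1$-cochains of closed $1$-forms on $\X$, and
\[
\eta_0=0,\qquad\eta_1=db_p,\qquad C\eta_{i+1}=\eta_i. \tag{4}
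\]
As $\dlog$ kills $p$-th powers, (3) gives
\[
\delta(\dlog\beta(t))=\dlog\alpha([p](t)). \tag{5}
\]
These formulas remain valid on the family over any smooth subvariety of
$S$, in particular on a fibre. In this section and the next $X$ is the
fibre at a closed point $s$, and $h\le\infty$ is its height.

\begin{stm}{(4.1) Lemma.}
For every integer $i$ with $1\le i\le h$ we have
$\delta\eta_i=\zeta\,da_i+a_i\,d\zeta$, as cochains with values in
$\Omega^1_{\X/k}\otimes O_X$.
\end{stm}
\begin{pf}
Put $P=[p](t)$ and write $\alpha(P)=1+\zeta P+uP^2$, with $u$ a cochain in
$O[[t]]$. Then
\[
\dlog\alpha(P)=\alpha(P)^{-1}\bigl(d(\zeta P)+2uP\,dP+P^2du\bigr).
\]
After tensoring with $O_X$ the series $P$ is divisible by $t^{p^i}$, and
$dP$ is divisible by $t$. So the right-hand side becomes $d(\zeta P)$
modulo $t^{p^i+1}$. Now take the coefficient of $t^{p^i}$ in (5).
\end{pf}

For $1\le i<h$ we have $a_i(s)=0$. The lemma then shows that $\eta_i$
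becomes a cocycle in $\Omega^1_X$, and it computes the connecting map of
(1) on its class $e_i\in H^1(\Omega^1_X)$:
\[
\partial e_i=\zeta\otimes da_i\qquad(1\le i<h). \tag{6}
\]
If $h$ is finite, the case $i=h$ gives in $\Omega^1_X$
\[
\delta\eta_h=a_h(s)\,d\zeta,\qquad a_h(s)\ne0. \tag{7}
\]

\begin{stm}{(4.2) Lemma.}
The classes $e_i$ $(1\le i<h)$ span a totally isotropic subspace of
$\lambda^\perp$. In particular their span has dimension at most $9$.
\end{stm}
\begin{pf}
The Cartier operator is surjective on the sheaf $\Omega^2_X$, hence on its
top cohomology $H^2(\Omega^2_X)=k$. Being semilinear, it is also injective
there. By (4) the operator $C^i$ kills $\eta_i$. Since $C$ respects wedge
products and fixes the cocycle representing $\lambda$, the operator $C^i$
kills $e_i\cup e_j$ and $e_i\cup\lambda$. So these products are zero. The
bound follows from 1a).
\end{pf}

Let $B=dO_X$ be the sheaf of exact $1$-forms on $X$.

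\begin{stm}{(4.3) Lemma.}
If $h\ge2$, then the class of $\eta_1$ is a basis of $H^1(B)$, and the
class of $d\zeta$ in $H^2(B)$ is non-zero.
\end{stm}
\begin{pf}
The sequence $0\to O_X\xrightarrow{F}O_X\xrightarrow{d}B\to0$ gives the
exact sequence
\[
0\to H^1(B)\to H^2(O_X)\xrightarrow{F}H^2(O_X)\xrightarrow{d}H^2(B).
\]
On $X$ we have $\delta b_p=-\zeta^p$ by (2.1). So $F$ is zero here, $d$ is
injective, and the first map is a semilinear bijection which sends
$\eta_1=db_p$ to $-\zeta$.
\end{pf}

\sect{5. The Case of Finite Height}
The inverse of the Cartier operator moves any linear relation among the
$e_i$ one step upwards, until it meets the obstruction (7).

\begin{stm}{(5.1) Proposition.}
If $h$ is finite, then $e_1,\dots,e_{h-1}$ are linearly independent.
\end{stm}
\begin{pf}
Suppose not, and take the largest $m$ with $1\le m<h$ for which there is a
relation on $X$
\[
\eta_m+\sum_{0<i<m}c_i\eta_i=\delta\theta,
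\]
with $c_i\in k$ and $\theta$ a $0$-cochain of $1$-forms. Choose a
$0$-cochain $\theta'$ of closed forms with $C\theta'=\theta$. By (4) the
cochain
\[
\varepsilon=\eta_{m+1}+\sum_{0<i<m}c_i^p\,\eta_{i+1}-\delta\theta'
\]
is killed by $C$, so it has values in $B$. Moreover
$\delta\varepsilon=\delta\eta_{m+1}$. If $m+1=h$, then (7) shows that
$d\zeta$ is zero in $H^2(B)$, contrary to (4.3). If $m+1<h$, then
$\varepsilon$ is a cocycle, and by (4.3) it is cohomologous to a multiple
of $\eta_1$. This is a relation with $m+1$ in place of $m$, contrary to
the choice of $m$.
\end{pf}

\begin{stm}{(5.2) Corollary.}
If $h$ is finite, then $h\le10$, and $da_1,\dots,da_{h-1}$ are linearly
independent at $s$.
\end{stm}
\begin{pf}
By (4.2) and (5.1) we have $h-1\le9$. The $e_i$ lie in $\lambda^\perp$,
and $\partial$ is injective on $\lambda^\perp$ because its kernel is
$k\lambda$. Now use (6).
\end{pf}

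\sect{6. The Dimension of the Supersingular Locus}
By (5.2) the points of $M^{(11)}$ are exactly the supersingular ones. At
such a point all the $e_i$ are defined, so by (4.2) there is a relation
among them. The first relation produces the regular $2$-form of the
surface.

\begin{stm}{(6.1) Lemma.}
Let $X$ be a supersingular fibre and let $\sigma\ge1$. Suppose that
$e_1,\dots,e_{\sigma-1}$ are linearly independent and that
$\eta_\sigma+\sum_{0<i<\sigma}c_i\eta_i=\delta\theta$ on $X$, with
$c_i\in k$. Then $d\theta$ is a global $2$-form on $X$ without zeros.
\end{stm}
\begin{pf}
The $\eta_i$ are closed, so $\delta(d\theta)=0$ and $d\theta$ is a global
form. Since $\Omega^2_X$ is trivial it suffices to show $d\theta\ne0$. If
$\theta$ is closed, we can apply $C$ and get
\[
\eta_{\sigma-1}+\sum_{0<i<\sigma}c_i^{1/p}\eta_{i-1}=\delta(C\theta).
\]
For $\sigma\ge2$ this contradicts the independence of
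$e_1,\dots,e_{\sigma-1}$. For $\sigma=1$ it says that $C\theta$ is a
global $1$-form, hence zero. Then $\theta$ has values in $B$, and
$\eta_1=\delta\theta$ contradicts (4.3).
\end{pf}

\begin{stm}{(6.2) Proposition.}
The supersingular locus has dimension at most $9$.
\end{stm}
\begin{pf}
Otherwise some chart contains a smooth irreducible affine locally closed
subvariety $T$ of dimension $\ge10$ with all fibres supersingular. As $T$
is reduced, $[p](t)=0$ over $T$. So by (5) the $\eta_i$ are cocycles of
closed forms on the total space $\X_T$.

By 1a) the sheaf $R^1\pi_*\Omega^1_{\X_T/T}$ is a vector bundle whose
formation commutes with base change. The $\eta_i$ define sections $e_i$ of
it, and by (4.2) the sections $e_1,\dots,e_{10}$ are dependent at every
closed point, hence at the generic point. Let $\sigma\le10$ be the least
integer such that $e_1,\dots,e_\sigma$ are generically dependent. After
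shrinking $T$ we may assume that $e_1,\dots,e_{\sigma-1}$ are independent
at every point and that
\[
e_\sigma+\sum_{0<i<\sigma}c_ie_i=0
\]
with regular functions $c_i$ on $T$. There are at most $9$ of these
functions, so $T$ contains a smooth affine locally closed curve $Y$ on
which they are all constant.

Let $\Y\to Y$ be the family over this curve. On the threefold $\Y$ the
cocycle $\eta=\eta_\sigma+\sum c_i\eta_i$ consists of closed forms,
because the $c_i$ are constant. Its class in $H^1(\Omega^1_{\Y/Y})$ is
zero. By (2) we have $H^1(\Y,\pi^*\Omega^1_Y)=0$, so
$H^1(\Omega^1_{\Y/k})\to H^1(\Omega^1_{\Y/Y})$ is injective. Hence
$\eta=\delta\theta$ for a $0$-cochain $\theta$ in $\Omega^1_{\Y/k}$, and
$\omega=d\theta$ is a global $2$-form on $\Y$.

Let $X$ be a closed fibre of $\Y$. Contraction with $\omega$ gives a map
$T_\Y\otimes O_X\to\Omega^1_X$, and by (6.1) its restriction to $T_X$ is
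an isomorphism. So $T_X$ is a direct summand of $T_\Y\otimes O_X$; that
is, the sequence (1) for $\Y\to Y$ splits. This is impossible, since
$Y\to M$ is unramified.
\end{pf}

\sect{7. The Cycle Classes of the Strata}
Let $v=c_1(\mathcal V)$ be the first Chern class of the Hodge bundle. In
view of (3.2) the following statement contains [G-K, Theorem (15.1)].

\begin{stm}{(7.1) Theorem.}
Let $M=M_{2d}$ with $2d$ prime to $p$, and let $1\le h\le11$. The closed
substack $M^{(h)}$, if not empty, is a local complete intersection of pure
codimension $h-1$ in $M$, and in $CH^{h-1}_{\mathbb Q}(M)$ we have
\[
[M^{(h)}]=(p-1)(p^2-1)\cdots(p^{h-1}-1)\,v^{h-1}.
\]
For $h\le10$ it is reduced, and it is smooth at all points of finite
height. The support of $M^{(11)}$ is the supersingular locus.
\end{stm}
\begin{pf}
On a chart, which is smooth of dimension $19$, the locus $M^{(h)}$ is
given by the $h-1$ equations $a_1,\dots,a_{h-1}$. So each of its
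components has dimension at least $20-h$. By (5.2) the support of
$M^{(11)}$ is the supersingular locus, and by (6.2) its components have
dimension exactly $9$.

Let $h\le10$. A point of $M^{(h)}$ of finite height has height at least
$h$, so by (5.2) the stack $M^{(h)}$ is smooth of dimension $20-h$ there.
Such points are dense in $M^{(h)}$, because by (6.2) a component of
dimension $\ge10$ cannot lie in the supersingular locus.

Thus for all $h\le11$ the codimension is $h-1$, and $a_1,\dots,a_{h-1}$ is
a regular sequence at every point of $M^{(h)}$. For $h\le10$ the stack
$M^{(h)}$ is Cohen--Macaulay and generically smooth, hence reduced. Also,
for $h\le 10$ the section of (2.2) is not a zero divisor, so $M^{(h+1)}$
is an effective Cartier divisor on $M^{(h)}$ with line bundle
$\mathcal V^{\otimes(p^h-1)}$. Its cycle is therefore the first Chern
class of this bundle capped with $[M^{(h)}]$ (see [F, 1.7 and 2.5], and
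[V] for stacks). By the projection formula we get on $M$
\[
[M^{(h+1)}]=(p^h-1)\,v\cdot[M^{(h)}].
\]
Since $M^{(1)}=M$, the formula follows by induction.
\end{pf}

\noindent{\bf (7.2) Remark.} As in [G-K], for $h=11$ the formula gives the
class of the scheme-theoretic locus. This locus is nowhere reduced: by (6)
and (4.2) its tangent spaces have dimension at least $10$, while its
dimension is $9$. The multiplicity is known to be $2$, see [O] and [E-G].
That value is not part of the theorem and is not reproved here.

\sect{References}
\begin{list}{}{\leftmargin=1.4cm\labelwidth=1.2cm\itemsep=1pt\parsep=0pt}
\small
\item[{[A]}] M.\ Artin: Supersingular K3 surfaces. {\sl Ann.\ Sci.\
\'Ecole Norm.\ Sup.} {\bf 7} (1974), 543--567.
\item[{[A-M]}] M.\ Artin, B.\ Mazur: Formal groups arising from algebraic
varieties. {\sl Ann.\ Sci.\ \'Ecole Norm.\ Sup.} {\bf 10} (1977), 87--131.
\item[{[B]}] D.\ Bragg: Lifts of twisted K3 surfaces to characteristic 0.
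{\tt arXiv:1912.06961}.
\item[{[D]}] P.\ Deligne: Rel\`evement des surfaces K3 en
caract\'eristique nulle. In: {\sl Surfaces alg\'ebriques}, Lecture Notes
in Math.\ {\bf 868}, Springer 1981, 58--79.
\item[{[E-G]}] T.\ Ekedahl, G.\ van der Geer: Cycle classes on the moduli
of K3 surfaces in positive characteristic. {\sl Selecta Math.} {\bf 21}
(2015), 245--291. {\tt arXiv:1104.3024}.
\item[{[F]}] W.\ Fulton: {\sl Intersection Theory}. Springer 1984.
\item[{[G-K]}] G.\ van der Geer, T.\ Katsura: On a stratification of the
moduli of K3 surfaces. {\sl J.\ Eur.\ Math.\ Soc.} {\bf 2} (2000),
259--290. Statement numbers refer to {\tt arXiv:math/9910061}.
\item[{[Il]}] L.\ Illusie: Complexe de de Rham--Witt et cohomologie
cristalline. {\sl Ann.\ Sci.\ \'Ecole Norm.\ Sup.} {\bf 12} (1979),
501--661.
\item[{[O]}] A.\ Ogus: Singularities of the height strata in the moduli of
K3 surfaces. In: {\sl Moduli of Abelian Varieties}, Progr.\ Math.\
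{\bf 195}, Birkh\"auser 2001, 325--343.
\item[{[R]}] J.\ Rizov: Moduli stacks of polarized K3 surfaces in mixed
characteristic. {\sl Serdica Math.\ J.} {\bf 32} (2006), 131--178.
\item[{[S]}] J.-P.\ Serre: Sur la topologie des vari\'et\'es alg\'ebriques
en caract\'eristique $p$. {\sl Symposium Internacional de Topolog\'\i a
Algebraica}, 1958, 24--53.
\item[{[St]}] J.\ Stienstra: The generalized de Rham--Witt complex and
congruence differential equations. In: {\sl Arithmetic Algebraic
Geometry}, Progr.\ Math.\ {\bf 89}, Birkh\"auser 1991.
\item[{[Sz]}] M.\ Szymik: K3 spectra. {\tt arXiv:2002.04879}.
\item[{[V]}] A.\ Vistoli: Intersection theory on algebraic stacks and on
their moduli spaces. {\sl Invent.\ Math.} {\bf 97} (1989), 613--670.
\item[{[W-Z]}] T.\ Wedhorn, P.\ Ziegler: Tautological rings of Shimura
varieties and cycle classes of Ekedahl--Oort strata.
{\tt arXiv:1811.04843}.
\end{list}

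\end{document}
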